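\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\nums}{\mathbb{N}}
\newcommand{\strs}{\{0,1\}^*}
\newcommand{\prefeq}{\sqsubseteq}
\newcommand{\rest}{\mathord{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Preservation of p-randomness by binary search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Fenner's theorem on polynomial-time randomness (p-randomness). The theorem says that if $r$ is p-random, then so is $f(r)$, provided that
\begin{enumerate}
\item $f$ can be approximated in polynomial time at the dyadic rationals near $r$, and
\item near $r$, the quotients $(f(x)-f(r))/(x-r)$ have one sign and are bounded away from $0$.
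\end{enumerate}
Neither continuity nor monotonicity of $f$ is assumed. The proof consists of two explicit constructions. A series of tent functions turns a martingale that succeeds on $f(r)$ into an ascending function $F$ with infinite right derivative at $f(r)$. Binary search on $F\circ f$, with a uniformly random target, then gives a martingale that succeeds on $r$.
\end{abstract}

\noindent\textbf{Subject Classification:} Computational complexity

\section{Introduction}

One way to test a real number for randomness is to gamble on its binary digits. The number passes if no gambler, betting at fair odds on one digit after another, can become arbitrarily rich. Limiting the gambler to polynomial time gives p-randomness, a notion that goes back to Schnorr and belongs to Lutz's theory of resource-bounded measure \cite{Lutz}. Since the test is phrased in terms of digits, it is not obvious that it respects arithmetic, in which a carry can travel arbitrarily far.

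An early result of this kind is due to Wall \cite{Wall}: normality survives addition of, and multiplication by, a nonzero rational. Doty, Lutz, \& Nandakumar \cite{DLN} proved the same for finite-state dimension. For p-randomness, Fenner \cite{Fenner} proved a general theorem (Theorem~\ref{thm:main}, below) that covers the arithmetic operations and the elementary functions, and even functions that are neither continuous nor monotone. His argument runs through seven lemmas and four claims. It replaces the given betting strategy by a ``conservative'' one, and replaces $f$ by a recursively defined monotone function. It then defines the new strategy as the common limit of upper and lower sums, and evaluates these sums with an algorithm that tiles an interval by dyadic intervals. We know of no other proof of the full theorem.

A related line of work connects randomness with differentiation. Brattka, Miller, \& Nies \cite{BMN} showed that a real is computably random iff every nondecreasing computable function is differentiable there, and they deduced preservation results by composing functions. Figueira \& Nies \cite{FN} brought the correspondence between strategies and nondecreasing functions down to polynomial time, and Nies \cite{Nies} proved the polynomial-time version of the characterization. That characterization concerns continuous monotone functions, so it does not by itself reach Fenner's hypotheses.

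In this paper we prove Fenner's theorem from the definitions, using two short lemmas. The first turns a strategy into an ascending function $F$. We write $F$ down as a single series, and one summation by parts gives all the estimates we need, with no preliminary normal form for the strategy. The second lemma turns a function $g$ into a strategy. Choose $z\in[0,1)$ uniformly at random, run binary search for a solution of $g(x)=z$, and bet according to the distribution of the digits that the search produces. The search need not find a solution, but it always produces digits, so the strategy is fair \emph{whatever $g$ is}. Applying this to $g=F\circ f$ proves the theorem. We never have to make $f$ monotone, compare upper and lower sums, or tile an interval.

Several ideas here are borrowed. The plan of pulling a strategy back along $f$ is Fenner's, and the cuts made by our binary search are those made by his algorithm for the monotone replacement of $f$ \cite[Lemma~4.16]{Fenner}. Our observation is that these cuts already define a martingale, so that the monotone function need not be built or analyzed. A function like $F$ is obtained in \cite{BMN,FN} as the distribution function of a martingale with the savings property. Scaling down bets according to the running maximum is a known way to save (compare \cite{Dawid}), and our summation by parts is the case $h(x)=1/x$ of an identity used for pathwise Doob inequalities \cite[Lemma~2.2]{ABPST}. We prove everything that we use.

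\bigskip

Sections~\ref{sec:basic} and~\ref{sec:functions} recall the definitions, and Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:measure} draws a consequence for p-measure, and Section~\ref{sec:open} mentions what remains open.

\section{Notation and basic definitions}
\label{sec:basic}

For strings $v,w\in\strs$, we write $|w|$ for the length of $w$, and $v\prefeq w$ if $v$ is a prefix of $w$. The empty string is $\lambda$. The dyadic rational with binary digits $w$ is $0.w$, and
\[ \Gamma_w := [\,0.w,\ 0.w+2^{-|w|}) \]
is a \emph{dyadic interval}. We take these intervals half-open, so each $x\in[0,1)$ lies in $\Gamma_w$ for exactly one $w$ of length $n$, which we denote by $x\rest n$. The strings $x\rest n$ are the prefixes of the binary expansion of $x$ that has infinitely many zeros.

\begin{definition}
A function $\varphi:\strs\to\reals$ is \emph{p-computable} if, given $w\in\strs$ and $k\in\nums$, a rational within $2^{-k}$ of $\varphi(w)$ can be computed in time polynomial in $|w|+k$.
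\end{definition}

\begin{definition}
A \emph{martingale} is a function $d:\strs\to[0,\infty)$ with $d(\lambda)\le 1$ and $d(w0)+d(w1)=2d(w)$ for all $w$. It \emph{succeeds} on an infinite binary sequence if it is unbounded on the prefixes of that sequence, and on $x\in[0,1)$ if $\sup_n d(x\rest n)=\infty$. A real $x$ is \emph{p-random} if no p-computable martingale succeeds on $x-\lfloor x\rfloor$.
\end{definition}

Dyadic rationals are not p-random, since their digits are eventually constant. For any other $x$, the fractional digits of $-x$ are the complements of those of $x$. Hence $x$ is p-random iff $-x$ is.

\section{Functions of interest}
\label{sec:functions}

The two hypotheses on $f$ are those of \cite{Fenner}.

\begin{definition}
A function $f:[0,1]\to\reals$ is \emph{weakly p-computable} if $w\mapsto f(0.w)$ is p-computable. A function $f$ defined near a real $r$ is \emph{weakly p-computable at $r$} if $w\mapsto f(\lfloor r\rfloor+0.uw)$ is p-computable for some string $u$ with $r-\lfloor r\rfloor\in\Gamma_u$.
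\end{definition}

Fenner's dyadic intervals are closed. This makes no difference at a p-random $r$, which is not an endpoint of any of them.

\begin{definition}
A function $f$ \emph{strongly increases at $r$ on} an interval $N\ni r$ if, for some constant $C>0$,
\[ \frac{f(x)-f(r)}{x-r}\ge C \qquad\mbox{for all $x\in N-\{r\}$.} \]
It \emph{strongly varies at $r$} if $f$ or $-f$ strongly increases at $r$ on some open interval containing $r$.
\end{definition}

\section{Main result}
\label{sec:main}

\begin{theorem}[Fenner {\cite[Theorem~4.1]{Fenner}}]\label{thm:main}
Let $r$ be a p-random interior point of an interval $I\subseteq\reals$, and let $f:I\to\reals$ be weakly p-computable at $r$ and strongly varying at $r$. Then $f(r)$ is p-random.
\end{theorem}

\subsection{Establishing Theorem~\ref{thm:main}}

We first pass from a martingale to a function.

\begin{lemma}\label{lem:tents}
For every p-computable martingale $d$ there is a nondecreasing $F:\reals\to\reals$, with $F(0)=0$ and $F(1)=1$, such that
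\begin{enumerate}
\item if $d$ succeeds on $y\in[0,1)$, then $(F(y+h)-F(y))/h\to\infty$ as $h\downarrow 0$;
\item if $f:[0,1]\to\reals$ is weakly p-computable, then so is $F\circ f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a constant to $d$, we may assume that $d(\lambda)=1$. Let $d^*(v):=\max_{u\prefeq v}d(u)\ge 1$, and put
\[ c_v := \frac{d(v0)-d(v)}{d^*(v)} = -\,\frac{d(v1)-d(v)}{d^*(v)}\;. \]
Since $0\le d(v0)\le 2d(v)$, we have $|c_v|\le 1$. As the denominator is at least $1$, the map $v\mapsto c_v$ is p-computable.

Let $T_v(x)$ be the distance from $x$ to $\reals-\Gamma_v$. This is a tent of height $2^{-|v|-1}$, with slope $1$ on $\Gamma_{v0}$ and slope $-1$ on $\Gamma_{v1}$. Define
\[ F(x) := x+\sum_{v\in\strs}c_vT_v(x)\;, \qquad F_n(x) := x+\sum_{|v|<n}c_vT_v(x)\;. \]
At any $x$, at most one string of each length contributes. So the series converges, and $|F-F_n|\le 2^{-n}$. Outside $(0,1)$ we have $F(x)=F_n(x)=x$.

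The function $F_n$ is continuous, and it is linear on $\Gamma_w$ for each $w$ of length $n$. Write $d_i$ and $m_i$ for the values of $d$ and $d^*$ at the prefix of $w$ of length $i$. The slope of $F_n$ on $\Gamma_w$ is
\begin{equation}\label{eqn:slope}
1+\sum_{i<n}\frac{d_{i+1}-d_i}{m_i}
= \frac{d_n}{m_n}+\sum_{i<n}\left(\frac{d_{i+1}}{m_i}-\frac{d_{i+1}}{m_{i+1}}\right)
= \frac{d_n}{m_n}+\sum_{i<n}\left(\frac{m_{i+1}}{m_i}-1\right)\;.
\end{equation}
The first equality uses $d_0=m_0$, and the second holds because $d_{i+1}=m_{i+1}$ whenever $m_{i+1}\ne m_i$. The left side of (\ref{eqn:slope}) is at most $n+1$. Since $t-1\ge\ln t$, the right side is at least $\ln m_n=\ln d^*(w)\ge 0$. Thus $F_n$ is nondecreasing and $(n+1)$-Lipschitz, and $F$ is nondecreasing.

For Part~1, let $u$ be any prefix of the expansion of $y$. For all $n\ge|u|$, the slopes of $F_n$ on $\Gamma_u$ are at least $\ln d^*(u)$. Letting $n\to\infty$ gives $F(y+h)-F(y)\ge h\ln d^*(u)$ whenever $h>0$ is so small that $y+h\in\Gamma_u$. Since $d$ succeeds on $y$, we can make $d^*(u)$ as large as we like.

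For Part~2, given $w$ and $n$, compute a rational $t$ within $4^{-n}$ of $f(0.w)$. Then
\[ |F(f(0.w))-F_n(t)| \le 2^{-n}+(n+1)4^{-n} \le 2^{1-n}\;. \]
Now $F_n(t)=t+\sum_{i<n}c_{t\rest i}\,T_{t\rest i}(t)$ if $t\in[0,1)$, and $F_n(t)=t$ otherwise. So we can approximate $F_n(t)$ to within $2^{-n}$ in polynomial time.
\end{proof}

Next we pass from a function to a martingale. The function need not be monotone.

\begin{lemma}\label{lem:search}
For every weakly p-computable $g:[0,1]\to\reals$ there is a p-computable martingale $D$ with the following property. Let $w\in\strs$ and $0\le a\le b\le 1$. If $g(q)\le a$ for all dyadic $q\in(0,0.w]$, and $g(q)\ge b$ for all dyadic $q\in[0.w+2^{-|w|},1)$, then $D(w)\ge 2^{|w|}(b-a)$.
\end{lemma}

\begin{proof}
Let $\Delta_w$ be the set of targets $z$ for which binary search on $g$ begins with the digits $w$. That is,
\[ \Delta_\lambda := [0,1)\;,\qquad
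\Delta_{v0} := \{z\in\Delta_v : z<g(0.v1)\}\;,\qquad
\Delta_{v1} := \{z\in\Delta_v : z\ge g(0.v1)\}\;. \]
Then $\Delta_w$ is the possibly empty interval $[\alpha_w,\beta_w)$, where
\[ \alpha_w := \max\bigl(\{0\}\cup\{g(0.v1) : v1\prefeq w\}\bigr)\;,\qquad
\beta_w := \min\bigl(\{1\}\cup\{g(0.v1) : v0\prefeq w\}\bigr)\;. \]
Define
\[ D(w) := 2^{|w|}\,\mathrm{length}(\Delta_w) = 2^{|w|}\max(0,\beta_w-\alpha_w)\;. \]
This is a martingale, because $\Delta_{v0}$ and $\Delta_{v1}$ partition $\Delta_v$. It is p-computable, because knowing $|w|$ values of $g$ to within $2^{-k-|w|-1}$ gives $D(w)$ to within $2^{-k}$. Finally, $v1\prefeq w$ implies $0.v1\le 0.w$, and $v0\prefeq w$ implies $0.v1\ge 0.w+2^{-|w|}$. So the assumptions on $g$ give $\alpha_w\le a$ and $\beta_w\ge b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Negating $f$ if necessary and translating by integers, we may assume that $f$ strongly increases at $r$, and that $r$ and $y:=f(r)$ lie in $[0,1)$. Choose a dyadic interval $\Gamma_u\ni r$ so small that $f$ strongly increases at $r$ on $\Gamma_u$, with some constant $C\le 1-y$, and $w\mapsto f(0.uw)$ is p-computable. Redefine $f$ to be $0$ to the left of $\Gamma_u$ and $1$ to the right of it. Then $f$ is weakly p-computable on $[0,1]$, and for all dyadic $q\in(0,1)$,
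\begin{equation}\label{eqn:cone}
f(q)\le y \quad\mbox{if $q\le r$,}\qquad\qquad f(q)\ge y+C(q-r) \quad\mbox{if $q>r$.}
\end{equation}

Suppose that a p-computable martingale $d$ succeeds on $y$. Take $F$ from Lemma~\ref{lem:tents}, and take $D$ from Lemma~\ref{lem:search} with $g:=F\circ f$. Let $w=r\rest n$ be any of the infinitely many prefixes of the expansion of $r$ that are followed by a $0$, and put $h:=C2^{-n-1}$. Then $0.w\le r$ and $0.w+2^{-n}>r+2^{-n-1}$. By (\ref{eqn:cone}) and the monotonicity of $F$, Lemma~\ref{lem:search} applies with $a=F(y)$ and $b=F(y+h)$; these lie in $[0,1]$ because $y+h\le 1$. Therefore
\[ D(r\rest n) \ge 2^n\bigl(F(y+h)-F(y)\bigr) = \frac{C}{2}\cdot\frac{F(y+h)-F(y)}{h}\;. \]
The right side tends to infinity with $n$, by Lemma~\ref{lem:tents}. So $D$ succeeds on $r$, contradicting the p-randomness of $r$.
\end{proof}

The proof uses less than strong variation. By (\ref{eqn:cone}), linear growth is needed only at dyadic points to the right of $r$. To the left, it is enough that $f$ not exceed $f(r)$.

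\section{P-Measure}
\label{sec:measure}

A set $X\subseteq[0,1]$ has \emph{p-measure $0$} if a single p-computable martingale succeeds on every binary expansion of every member of $X$. Our construction also gives Fenner's theorem on p-measure \cite[Theorem~7.4]{Fenner}, with no need for universal martingales. He assumes that $f$ is monotone, in which case strong increase at a point on some neighborhood implies strong increase at that point on $[0,1]$. His statement is thus a special case of the following.

\begin{theorem}
Let $X\subseteq[0,1]$ have p-measure $0$, and let $f:[0,1]\to[0,1]$ be weakly p-computable. If $f$ strongly increases at $r$ on $[0,1]$ for each $r\in f^{-1}(X)$, then $f^{-1}(X)$ has p-measure $0$.
\end{theorem}

\begin{proof}
Let $d$ witness that $X$ has p-measure $0$, and build $F$ and $D$ as above. They depend only on $d$ and $f$. If $r\in f^{-1}(X)$ and $r<1$, then $y:=f(r)<f(1)\le 1$, and (\ref{eqn:cone}) holds for some positive $C\le 1-y$. So $D$ succeeds on $r$, by the last paragraph of the proof of Theorem~\ref{thm:main}. The remaining expansions end in all ones. To cover them, average $D$ with the martingale that always bets half of its capital on $1$.
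\end{proof}

\section{Further research}
\label{sec:open}

Our argument does not address the partial converse to Theorem~\ref{thm:main} conjectured in \cite{Fenner}. It also depends on the order of the real line, which is what makes each $\Delta_w$ an interval whose length is easy to compute. For which maps $\reals^m\to\reals^m$ does an analogous theorem hold? Closure properties of p-randomness can depend on complexity-theoretic assumptions, as Nies \& Stephan \cite{NS} showed for permutations of the digits.

\begin{thebibliography}{10}

\bibitem{ABPST}
B.~Acciaio, M.~Beiglb\"ock, F.~Penkner, W.~Schachermayer, and J.~Temme.
\newblock A trajectorial interpretation of Doob's martingale inequalities.
\newblock {\em Annals of Applied Probability}, 23(4):1494--1505, 2013.

\bibitem{BMN}
V.~Brattka, J.~S. Miller, and A.~Nies.
\newblock Randomness and differentiability.
\newblock {\em Transactions of the American Mathematical Society}, 368:581--605, 2016.

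\bibitem{Dawid}
A.~P. Dawid, S.~de~Rooij, G.~Shafer, A.~Shen, N.~Vereshchagin, and V.~Vovk.
\newblock Insuring against loss of evidence in game-theoretic probability.
\newblock arXiv:1005.1811, 2010.

\bibitem{DLN}
D.~Doty, J.~H. Lutz, and S.~Nandakumar.
\newblock Finite-state dimension and real arithmetic.
\newblock {\em Information and Computation}, 205:1640--1651, 2007.

\bibitem{Fenner}
S.~A. Fenner.
\newblock Functions that preserve p-randomness.
\newblock arXiv:1202.6395, 2012.
\newblock Extended abstract in {\em FCT 2011}, LNCS 6914, pages 336--347.

\bibitem{FN}
S.~Figueira and A.~Nies.
\newblock Feasible analysis, randomness, and base invariance.
\newblock {\em Theory of Computing Systems}, 56:439--464, 2015.

\bibitem{Lutz}
J.~H. Lutz.
\newblock Almost everywhere high nonuniform complexity.
\newblock {\em Journal of Computer and System Sciences}, 44:220--258, 1992.

\bibitem{Nies}
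A.~Nies.
\newblock Differentiability of polynomial time computable functions.
\newblock In {\em STACS 2014}, volume~25 of {\em LIPIcs}, pages 602--613, 2014.

\bibitem{NS}
A.~Nies and F.~Stephan.
\newblock Closure of resource-bounded randomness notions under polynomial time permutations.
\newblock arXiv:1709.08792, 2017.

\bibitem{Wall}
D.~D. Wall.
\newblock {\em Normal Numbers}.
\newblock PhD thesis, University of California, Berkeley, 1949.

\end{thebibliography}

\end{document}
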